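\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{say}[Theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Log Fano blow-ups via Hankel determinants]{Log Fano blow-ups of projective spaces\\ via Hankel determinants}
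\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Araujo and Massarenti that classifies the log Fano blow-ups of $\P^n$ at general points. The main step is to average the translates of a product of two Hankel determinants. This gives an explicit boundary for any number of points on a rational normal curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X^n_k$ be the complex projective space $\P^n$ blown up at $k$ general points. The surface $X^2_k$ is Fano for $k\leq 8$. In higher dimension two points are already enough to destroy the ampleness of $-K$, but it can sometimes be restored by adding a boundary.

\begin{Definition}
A smooth projective variety $X$ is \emph{log Fano} if it underlies a klt pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor, for which $-(K_X+\Delta)$ is ample.
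\end{Definition}

Our purpose is to give a direct proof of the following classification.

\begin{Theorem}[{\cite[Theorem 1.3]{AM}}]\label{main}
Let $n\geq 2$ and $k\geq 0$. The variety $X^n_k$ is log Fano exactly when $k(n-1)<(n+1)^2$, that is, in the following cases:
\begin{itemize}
\item[-] $n=2$ and $k\leq 8$,
\item[-] $n=3$ and $k\leq 7$,
\item[-] $n=4$ and $k\leq 8$,
\item[-] $n\geq 5$ and $k\leq n+3$.
\end{itemize}
\end{Theorem}

We know of two earlier proofs. Araujo and Massarenti pass to a smooth weak Fano small modification of $X^n_k$. They find it in the Mori chamber decomposition, which Mukai \cite{Mu2}, building on Bauer \cite{Ba}, obtained from moduli spaces of bundles. For $k\leq n+3$ they also give explicit boundaries, verified on a log resolution that blows up a tower of secant varieties and joins. Lesieutre and Park \cite{LP} treat products of projective spaces as well. Their deduction is brief, but it rests on two substantial theorems: that of Castravet and Tevelev on the finite generation and the singularities of the Cox ring \cite{CT}, and the characterization of Fano type by Cox rings \cite{GOST}. Both papers exclude the remaining values of $k$ by Mukai's non-finite generation theorem \cite{Mu1}.

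The proof below uses no Cox rings, moduli spaces of bundles or minimal model program, and the only singularity it resolves needs a single blow-up. Its inputs are basic properties of discrepancies and classical projective geometry. We first move the problem to $\P^n$ and relax klt to log canonical (lc).

\begin{Proposition}\label{criterion}
Let $p_1,\dots,p_k\in\P^n$ be distinct points, with $n\geq 2$ and $k\geq 1$. Suppose that $D$ is an effective $\Q$-divisor on $\P^n$ such that
\begin{equation}\label{star}
\deg D=n+1,\qquad (\P^n,D)\text{ is lc},\qquad \mult_{p_i}D>n-1\ \text{ for all } i.
\end{equation}
Then the blow-up of $\P^n$ at $p_1,\dots,p_k$ is log Fano.
\end{Proposition}

The gain is that an lc divisor of degree $n+1$ may be recognized by degenerating it to the union of the coordinate hyperplanes. Dimension three already shows the whole method.

\begin{Example}
Let $p_1,\dots,p_k$, $k\geq 2$, lie on a twisted cubic, and let $Q_i$ be the quadric cone over the cubic with vertex $p_i$. For $i\neq j$, in suitable coordinates $Q_i+Q_j$ is given by
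$$
(x_0x_2-x_1^2)(x_1x_3-x_2^2)=0.
$$
Rescaling the variables degenerates this equation to $x_0x_1x_2x_3=0$, so $Q_i+Q_j$ is lc. The average $\frac{2}{k}\sum Q_i$ of these divisors is again lc, and its multiplicity at every $p_i$ is $2+\frac{2}{k}$. Hence \eqref{star} holds.
\end{Example}

In $\P^n$ the two quadrics become two Hankel determinants. We obtain an explicit boundary for \emph{any} number of points on a rational normal curve (Theorem~\ref{rnc}), and in particular for $n+3$ general points, whatever the parity of $n$. These blow-ups were shown to be Mori dream spaces in \cite{CT}.

Several ingredients are borrowed. The two determinants define secant varieties of the curve or cones over secant varieties, and such divisors are also used in \cite{CT} and \cite{AM}. That their product has initial term $x_0\cdots x_n$ is known in commutative algebra, where it gives the $F$-purity of Hankel determinantal rings \cite{CMSV}; see also \cite{Se}. Perturbing a klt Calabi--Yau boundary by a big divisor, as in Section~\ref{sec:sporadic}, is standard; see \cite[Remark 3.1]{LP}. Raising degrees by Cremona transformations, as in Section~\ref{sec:proof}, is the method of \cite{Mu1}, which goes back to Nagata; we apply it directly to the bigness of $-K$. Our contribution is the construction of the boundaries by degeneration and averaging, and from secant varieties of elliptic quintics in the case of $X^4_8$, together with the argument of Section~\ref{sec:open}.

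Section~\ref{sec:pairs} contains the proof of Proposition~\ref{criterion}. Section~\ref{sec:rnc} deals with points on a rational normal curve, and Section~\ref{sec:sporadic} with $X^2_8$, $X^3_7$ and $X^4_8$. These constructions work on Zariski open sets of configurations. In Section~\ref{sec:proof} we exclude all other cases and finish the proof of Theorem~\ref{main}. There the points are very general, as they are in the theorem of Mukai used in \cite{AM}. Section~\ref{sec:open} is a supplement showing that this half of the theorem also holds on a Zariski open set.

\section{Pairs and Cremona transformations}\label{sec:pairs}

\begin{Notation}
Given distinct points $p_1,\dots,p_k\in\P^n$, $n\geq2$, we write $\pi:X\to\P^n$ for their blow-up, $H$ for the pullback of the hyperplane class, and $E=E_1+\dots+E_k$ for the exceptional divisor. Thus $-K_X=(n+1)H-(n-1)E$.
\end{Notation}

\subsection{Singularities of pairs}
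Let $D$ be an effective $\Q$-divisor on a smooth variety $V$. The log discrepancy of a prime divisor $G$ on a smooth birational model $V'\to V$ is
$$
1+\ord_G(K_{V'/V})-\ord_G(D).
$$
The pair $(V,D)$ is \emph{lc} if all these numbers are $\geq0$, and \emph{klt} if they are $>0$. An \emph{lc center} of an lc pair is the image in $V$ of a divisor of log discrepancy $0$.

\begin{say}\label{facts}
We use three standard facts. The first holds because log discrepancies are affine functions of $D$. The others are special cases of \cite[Corollary 2.35 and Theorem 5.50]{KM}.
\begin{enumerate}
\item An average of lc divisors is lc. The average of two lc divisors with no common lc center is klt. If $D$ is lc and $0\leq D'\leq cD$ with $c<1$, then $D'$ is klt.
\item If $D_0$ is klt and $B$ is effective, then $(1-t)D_0+tB$ is klt for small $t>0$.
\item (Inversion of adjunction.) If $W\subset V$ is a smooth prime divisor not contained in the support of $D$, and $(W,D|_W)$ is klt, then $(V,D)$ is klt near $W$.
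\end{enumerate}
\end{say}

\begin{proof}[Proof of Proposition~\ref{criterion}]
The divisor $\Gamma=\pi^*D-(n-1)E$ is effective and $K_X+\Gamma=\pi^*(K_{\P^n}+D)$, so $(X,\Gamma)$ is lc. For rational $0<\epsilon<1$ set
\begin{equation}\label{Delta}
\Delta=(1-\epsilon)\,\pi^*D-\Big(n-1-\frac{\epsilon}{k}\Big)E=(1-\epsilon)\Gamma-\epsilon\Big(n-1-\frac1k\Big)E .
\end{equation}
Since $\mult_{p_i}D>n-1$, this divisor is effective for small $\epsilon$. It is then klt, because $\Delta\leq(1-\epsilon)\Gamma$. Finally,
$$
-(K_X+\Delta)\sim_{\Q}\frac{\epsilon}{k}\big(k(n+1)H-E\big).
$$
This is ample: $k$ points are cut out by forms of degree $k$, so $dH-E$ is ample for all $d>k$.
\end{proof}

\subsection{Cremona transformations}
We say that an ordered configuration $P=(p_1,\dots,p_k)$ \emph{carries} the vector $v=(d;m_1,\dots,m_k)\in\Z^{k+1}$ if some nonzero form of degree $d$ has multiplicity at least $m_i$ at each $p_i$. This forces $d\geq0$. Exponents will denote repeated entries.

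Suppose that $k\geq n+1$ and that $P$ is in linear general position. Choose coordinates $x_1,\dots,x_{n+1}$ whose coordinate points are $p_1,\dots,p_{n+1}$. Let $\sigma P$ be the configuration obtained by keeping these points and inverting all the coordinates of the others. Define a linear map $T$ on $\Z^{k+1}$ by
$$
Tv=(d+c;\,m_1+c,\dots,m_{n+1}+c,\,m_{n+2},\dots,m_k),\qquad c=(n-1)d-\sum_{i=1}^{n+1}m_i.
$$
The following rule is classical.

\begin{Lemma}\label{cremona}
If $P$ carries $v$, then $\sigma P$ carries $Tv$.
\end{Lemma}

\begin{proof}
A form $F$ of degree $d$ has multiplicity $\geq m_i$ at the $i$-th coordinate point exactly when its degree in $x_i$ is at most $d-m_i$. If this holds for all $i\leq n+1$, then
$$
x_1^{d-m_1}\cdots x_{n+1}^{d-m_{n+1}}\,F(1/x_1,\dots,1/x_{n+1})
$$
is a form of degree $d+c$, again of degree at most $d-m_i$ in $x_i$. The other multiplicities are preserved because inversion is an automorphism of the torus.
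\end{proof}

\section{An explicit boundary for points on a rational normal curve}\label{sec:rnc}

In this section $C\subset\P^n$ is the closure of $\{[1:u:\dots:u^n]\}$, and $p_1,\dots,p_k$, $k\geq1$, are arbitrary distinct points of $C$. Consider the Hankel matrices
$$
M_0=(x_{a+b})_{0\leq a,b\leq\lfloor n/2\rfloor},\qquad M_1=(x_{a+b+1})_{0\leq a,b\leq\lfloor (n-1)/2\rfloor},
$$
and set $F=\det M_0\cdot\det M_1$. The diagonal of $M_0$ lists the variables of even index and that of $M_1$ those of odd index. In particular the two sizes add up to $n+1$.

Let $p=[1:0:\dots:0]$ and let $D_p$ be the divisor of $F$. Automorphisms of $C$ extend to $\P^n$. We choose one taking $p$ to $p_i$, and call $D_{p_i}$ the image of $D_p$.

\begin{Theorem}\label{rnc}
The divisor $D=\frac1k(D_{p_1}+\dots+D_{p_k})$ satisfies \eqref{star}. For every rational $0<\epsilon<\frac{1}{k(n-1)}$, the boundary $\Delta$ defined by \eqref{Delta} makes $X$ log Fano.
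\end{Theorem}

Everything follows from two properties of $D_p$.

\begin{Lemma}\label{hankel}
The divisor $D_p$ has multiplicity at least $n-1$ at every point of $C$, and at least $n$ at $p$. The pair $(\P^n,D_p)$ is lc.
\end{Lemma}

\begin{proof}
The order of vanishing of a determinant at a point is at least the corank of the matrix there. Both matrices have rank at most one along $C$, and $M_1$ vanishes at $p$. So their coranks add up to at least $n-1$ along $C$, and to $n$ at $p$.

For the second claim, let $\cD\subset\P^n\times\A^1$ be the divisor of
$$
F_t=\det\big(t^{(a-b)^2}x_{a+b}\big)\cdot\det\big(t^{(a-b)^2}x_{a+b+1}\big).
$$
At $t=0$ only the diagonals survive, so $F_0=x_0x_1\cdots x_n$. For $e=0,1$ we have
$$
(a-b)^2=2a(a+e)+2b(b+e)+e^2-(a+b+e)^2 .
$$
Factoring powers of $t$ out of the rows and columns, we see that for $t\neq0$ the form $F_t$ is a power of $t$ times $F(x_0,t^{-1}x_1,t^{-4}x_2,\dots,t^{-n^2}x_n)$. Hence over $\A^1\setminus\{0\}$ the family is isomorphic to the constant family with fiber $(\P^n,D_p)$.

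Fix a rational number $0<c<1$. By \ref{facts}(3), the non-klt locus of $(\P^n\times\A^1,c\cD)$ misses the fiber $t=0$. Its image in $\A^1$ is closed, hence finite. As the family is constant away from $0$, the pair $(\P^n,cD_p)$ is klt. Letting $c\to1$ shows that $(\P^n,D_p)$ is lc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rnc}]
By Lemma~\ref{hankel} and \ref{facts}(1), $D$ is lc of degree $n+1$, and $\mult_{p_i}D\geq n-1+\frac1k$. The coefficient of $E_i$ in $\Delta$ is therefore at least $\frac1k-\epsilon(n-1)>0$, and the proof of Proposition~\ref{criterion} applies.
\end{proof}

\section{Boundaries for $X^2_8$, $X^3_7$ and $X^4_8$}\label{sec:sporadic}

In this section the configurations range over a suitable dense Zariski open set.

\begin{Theorem}\label{sporadic}
If $(n,k)$ is $(2,8)$, $(3,7)$ or $(4,8)$, then $k$ general points of $\P^n$ admit a divisor $D$ satisfying \eqref{star}.
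\end{Theorem}

The case $n=4$ calls for two lemmas on elliptic normal curves, that is, smooth genus one curves embedded in $\P^n$ by a complete linear system of degree $n+1$. The first is a known application of Gale duality; see \cite{Do} and \cite[Proposition 5.2]{RS}. Its second assertion is needed only in Section~\ref{sec:open}.

\begin{Lemma}\label{gale}
Eight general points of $\P^4$ lie on infinitely many elliptic normal curves. Nine general points of $\P^5$ lie on at least one.
\end{Lemma}

\begin{proof}
Here $k=n+4$. Lift the points to vectors. The values of linear forms on these vectors form a general $(n+1)$-dimensional subspace $U\subset\CC^k$, which determines the points up to projective equivalence. In the same way, the $3$-dimensional space $U^\perp$ defines general points $q_1,\dots,q_k\in\P^2$ together with lifts.

Let $C$ be a smooth cubic through the $q_i$. The line bundle $L=\omega_C(\sum q_i)\otimes\cO_C(-1)$ has degree $n+1$, and the lifts and the residue maps trivialize its fibers at the $q_i$. The evaluation map $H^0(C,L)\to\CC^k$ is injective because $\deg L<k$. By the residue theorem its image is orthogonal to $U^\perp$, so the image is $U$. Thus $|L|$ embeds $C$ in $\P^n$ with $q_i\mapsto p_i$. When $k=8$, the cubic moves in a general pencil, whose $j$-invariant is not constant.
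\end{proof}

\begin{Lemma}\label{secant}
The secant variety $S$ of an elliptic normal curve $C\subset\P^4$ is a quintic hypersurface, smooth outside $C$ and of multiplicity $3$ at every point of $C$. The pair $(\P^4,S)$ is lc, and its only lc centers are $S$ and $C$.
\end{Lemma}

\begin{proof}
The first sentence is classical \cite[Proposition 5.1]{GP}, and we only recall the reasons. Any length four subscheme of $C$ spans a $\P^3$, so the $\P^1$-bundle of secant lines maps isomorphically onto $S$ away from $C$. The secants meeting a general line correspond to the $5$ nodes of a plane quintic of genus one. For any $q\in C$, those meeting a general line through $q$ away from $q$ correspond to the $2$ nodes of a plane quartic of genus one. So $\deg S=5$ and $\mult_qS=5-2=3$.

Let $\beta:Z\to\P^4$ be the blow-up of $C$, with exceptional divisor $G$, and let $\widetilde S=\beta^*S-3G$ be the strict transform of $S$. For $q\in C$, the fiber $G_q\cong\P^2$ is the target of the projection from the tangent line $T_qC$. Since $\mult_qS=3$, the divisor $\widetilde S$ does not contain $G_q$, and so it cuts out a cubic there. The secants through $q$ show that this cubic contains the projection of $C$. That projection is the embedding of $C$ by $|\cO_C(1)(-2q)|$, a smooth cubic. Hence the scheme $\widetilde S\cap G_q$ is a smooth cubic for every $q$, and $\widetilde S+G$ has simple normal crossings. As
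$$
K_Z+\widetilde S+G=\beta^*(K_{\P^4}+S),
$$
the pair is lc, and its lc centers are the images of $\widetilde S$, $G$ and $\widetilde S\cap G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sporadic}]
We construct two effective $\Q$-divisors of degree $n+1$: a klt divisor $D_0$ with multiplicity $\geq n-1$ at each $p_i$, and a divisor $B$ with multiplicity $>n-1$ at each $p_i$. By \ref{facts}(2), $D=(1-t)D_0+tB$ then satisfies \eqref{star} for small rational $t>0$.

We begin with $D_0$. The plane cubics through $8$ general points form a pencil with $9$ distinct base points. The quadric surfaces through $7$ general points form a net with $8$ distinct base points. So for $n=2,3$, by B\'ezout and Bertini, the sum of $n$ general members has simple normal crossings. We let $D_0$ be $\frac{n-1}{n}$ times this sum. For $n=4$, Lemma~\ref{gale} gives elliptic normal curves $C\neq C'$ through the points. Their secant varieties $S$ and $S'$ are distinct, having different singular loci, and so they have no common lc center by Lemma~\ref{secant}. We let $D_0=\frac12(S+S')$, which is klt by \ref{facts}(1).

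For $B$, we claim that general points carry the following vectors $(d;m_1,\dots,m_k)$.
\begin{itemize}
\item[-] For $n=2$, the vector $(6;3,1\cdot 2,\dots,2)$ with seven entries equal to $2$. There are $28$ monomials and $6+7\cdot3=27$ conditions.
\item[-] For $n=3$, the vector $(4;3,2^6)$. There are $35$ monomials and $10+6\cdot4=34$ conditions.
\item[-] For $n=4$, the vector $(6;4^5,3^3)=T(4;2^5,3^3)$. As $\sigma$ is a birational involution, by Lemma~\ref{cremona} it is enough to treat $(4;2^5,3^3)$. Place the three triple points at coordinate points. There are $5+3\cdot4+3\cdot3+2=28$ quartic monomials of degree at most one in each of three given variables, and five double points impose at most $25$ conditions.
\end{itemize}
Choose such a hypersurface for each of the $k$ cyclic shifts of the points, and let $B$ be $\frac{n+1}{kd}$ times their sum. Its multiplicity at each point is at least $\frac{n+1}{kd}\sum m_i$. In the three cases this number is $\frac{17}{16}>1$, $\frac{15}{7}>2$ and $\frac{145}{48}>3$.
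\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

A configuration of $k\geq n+1$ points is \emph{Cremona-general} if it is in linear general position and stays so after any finite sequence of reorderings and applications of $\sigma$. These operations act birationally on configurations modulo projective equivalence, so very general configurations are Cremona-general.

\begin{Proposition}\label{notbig}
If $k(n-1)\geq(n+1)^2$ and the points are Cremona-general, then $-K_X$ is not big.
\end{Proposition}

\begin{proof}
Both $T$ and the permutations of the $m_i$ fix the vector $\kappa=(n+1;n-1,\dots,n-1)$ and preserve the linear form $\delta(v)=(n+1)d-\sum m_i$.

Let $v$ be a vector with $d>0$ and $\delta(v)>0$, reordered so that $m_1\leq\dots\leq m_k$. Then
$$
\sum_{i=1}^{n+1}m_i\ \leq\ \frac{n+1}{k}\sum_{i=1}^km_i\ <\ \frac{(n+1)^2}{k}\,d\ \leq\ (n-1)d,
$$
so $Tv$ has larger degree than $v$. Starting from $v_0=(1;0,\dots,0)$ and repeating this step, we get vectors $v_j$ whose degrees $d_j$ tend to infinity.

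If $-K_X$ is big, then $-bK_X-H$ has a nonzero section for some integer $b>0$. In other words, the points carry $b\kappa-v_0$. By Lemma~\ref{cremona}, every $b\kappa-v_j$ is then carried by some configuration. This is absurd once $d_j>b(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $k(n-1)<(n+1)^2$ reads $k<n+3+\frac{4}{n-1}$, which gives the stated list. On a log Fano variety $-K_X=-(K_X+\Delta)+\Delta$ is big. So the inequality is necessary by Proposition~\ref{notbig}.

For the converse, the case $k=0$ is trivial, and \eqref{star} is preserved when points are forgotten. It is thus enough to find $D$ satisfying \eqref{star} for the largest $k$ in each dimension, and to apply Proposition~\ref{criterion}. For $n\leq4$ this is Theorem~\ref{sporadic}. For $n\geq5$ it is Theorem~\ref{rnc}, because any $n+3$ points in linear general position lie on a rational normal curve \cite[Theorem 1.18]{Ha}.
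\end{proof}

\section{On the meaning of general position}\label{sec:open}

Cremona-generality is a countable intersection of open conditions. We now show that one open condition is enough, so that Theorem~\ref{main} holds under either reading of the word ``general''.

\begin{Theorem}\label{open}
If $k(n-1)\geq(n+1)^2$, then there is a dense Zariski open set of configurations for which $-K_X$ is not big.
\end{Theorem}

On a smooth complex projective curve, duals, tensor products and symmetric powers of semistable bundles are semistable \cite[Section 6.4]{La}, and a semistable bundle with a nonzero section has slope $\mu\geq0$. We also use a result of Ein and Lazarsfeld, for which we include a short argument.

\begin{Lemma}[{\cite{EL}}]\label{normal}
The normal bundle $N$ of an elliptic normal curve $C\subset\P^r$ is semistable of degree $(r+1)^2$.
\end{Lemma}

\begin{proof}
The bundle $N$ is the quotient of $T_{\P^r}|_C$ by $T_C\cong\cO_C$, so it is ample of degree $(r+1)^2$. The group of translations by $(r+1)$-torsion points has order $(r+1)^2$. It acts freely on $C$, and the action extends to $\P^r$. Hence it acts on $N$ and on the minimal slope quotient $Q$ in the Harder--Narasimhan filtration of $N$. So $Q$ descends to the quotient curve, and $\deg Q$ is a positive multiple of $(r+1)^2$. Thus $\mu(Q)\geq\mu(N)$, which forces $Q=N$.
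\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
Let $(r,l)$ be $(2,9)$ if $n=2$, $(3,8)$ if $n=3,4$, and $(5,9)$ if $n\geq5$. Set $s=n-r$ and $g=l-r-1$. Then
$$
l(r-1)=(r+1)^2,\qquad 2l=(r+1)g,\qquad k\geq l+s.
$$
Forgetting points preserves the bigness of $-K$, so we may assume that $k=l+s$.

Choose coordinates $y_0,\dots,y_r,x_1,\dots,x_s$ in which $p_{l+j}$ is the coordinate point of $x_j$. The $y$-coordinates of $p_1,\dots,p_l$ give general points $q_1,\dots,q_l\in\P^r$. They lie on an elliptic normal curve: a plane cubic, an intersection of two quadrics, or the curve of Lemma~\ref{gale}. Let $Y$ be the blow-up of $\P^r$ at the $q_i$, with classes $H_Y$ and $E_Y$, and let $C\subset Y$ be the strict transform of this curve. By Lemma~\ref{normal}, $N_{C/Y}=N(-\sum q_i)$ is semistable of degree $0$.

The $x_j$-coordinates of $p_1,\dots,p_l$ form a general element $a_j$ of $\bigoplus_i\cO(1)|_{q_i}=H^0(\cO_{E_Y}(H_Y))$. For $1\leq j\leq s$ define a rank two bundle
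$$
\cV_j=\ker\big(\cO_Y\cdot x_j\oplus\cO_Y(H_Y)\longrightarrow\cO_{E_Y}(H_Y)\big),\qquad ux_j+w\longmapsto ua_j+w|_{E_Y}.
$$
It is an extension of $\cO_Y$ by $\cO_Y(H_Y-E_Y)$. Such extensions also appear in Mukai's approach to Gale duality; see \cite[Section 2.2]{ACKM}.

We claim that $\cV_j|_C$ is semistable. Put $M=\cO_C(H_Y-E_Y)$. Its degree is $-g$, and $g\in\{3,4\}$ whenever $s>0$. Up to sign, the extension class of $\cV_j|_C$ is the image of $a_j$ under the coboundary map $\bigoplus_i\cO(1)|_{q_i}\to H^1(C,M)$. This map is onto because $H^1(\cO_C(H_Y))=0$, so the class is general. A destabilizing line subbundle would have degree $\geq-1$, and would yield a lift of $\cO_C(-z)\subset\cO_C$ for some $z\in C$. The class would then lie in the one-dimensional kernel of $H^1(M)\to H^1(M(z))$. These kernels sweep out a set of dimension at most $2<g=h^1(M)$, which proves the claim.

Semistability is open in families. So the configurations that admit a curve $C$ as above with all $\cV_j|_C$ semistable form a constructible set. We have just seen that it is dense, so it contains a dense open set. Fix a configuration in it.

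Let $F\neq0$ be a form of degree $d$ with multiplicity $\geq m$ at all the points, and put $e=d-m$. Then $F$ has degree at most $e$ in each $x_j$, so it is a section of
$$
\cO_Y\big((d-se)H_Y\big)\otimes\bigotimes_{j=1}^s\Sym^e\big(\cO_Y\cdot x_j\oplus\cO_Y(H_Y)\big).
$$
Near the exceptional divisor over $q_i$, trivialize $H_Y$ by a linear form not vanishing at $q_i$. Let $t$ be a local equation of that divisor, and set $z_j=x_j-x_j(p_i)$. Then $\cV_j$ has basis $z_j,t$, and the coefficient of $z^\alpha$ in $F$ lies in $t^{m-|\alpha|}\cO_Y=t^{m-se}\,t^{se-|\alpha|}\cO_Y$. Therefore $F$ defines a nonzero section of
$$
\cW=\cO_Y\big((d-se)H_Y-(m-se)E_Y\big)\otimes\bigotimes_{j=1}^s\Sym^e\cV_j .
$$
If this section vanishes to order exactly $\nu\geq0$ along $C$, its leading term is a nonzero section of the semistable bundle $\cW|_C\otimes\Sym^\nu N_{C/Y}^*$. Hence
$$
0\ \leq\ \mu(\cW|_C)\ =\ (r+1)(d-se)-l(m-se)-\frac{seg}{2}\ =\ \frac g2\big((n-1)d-(n+1)m\big).
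$$
This fails for $d=b(n+1)-1$ and $m=b(n-1)$. So $-bK_X-H$ has no nonzero section for any $b>0$, and $-K_X$ is not big.
\end{proof}

\end{document}
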